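\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar\eta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\surf}{\mathrm{surf}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Var}{\mathrm{Var}}

\title{Testing Surface Area with Nearly Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the query complexity of testing surface area. Given membership queries to a set $A$ in the $n$-dimensional torus or in Gaussian space, the task is to decide whether $A$ has surface area at most $S$, or is $\eps$-far from every set of surface area at most $(1+\eta)S$. We show that the complexity is $1/(\eps\max\{\eta,\eps\})$, up to a squared logarithm, whenever $n$ and $S$ exceed $C\log(1/\eps)$, and in every dimension once $S\ge C/\eps^2$. Our tester is non-adaptive, and our lower bound allows adaptivity. The best previous bound was $O(1/(\eta^3\eps))$, due to Neeman. The case $\eta=0$ gives the first dimension-free tester that needs no approximation factor.
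\end{abstract}

\section{Introduction}\label{sec:intro}

How many points of a set must we inspect to check that its boundary is small? Taken literally the question has no finite answer, since a change of negligible volume can make the boundary arbitrarily large. Kearns and Ron~\cite{KR00} therefore posed it as a property testing problem. An algorithm may ask whether points of its choice belong to an unknown set $A$. It should accept if the surface area of $A$ is at most $S$. It should reject if no modification of volume less than $\eps$ brings the surface area down to $(1+\eta)S$.

The number of queries need not depend on $S$ or on the dimension $n$. Kothari, Nayyeri, O'Donnell and Wu~\cite{KNOW14} proved this for approximation factors above $4/\pi$. Neeman~\cite{Nee14} then handled every $\eta>0$ with $O(1/(\eta^3\eps))$ queries. To our knowledge this bound has not been improved, and no lower bound beyond the immediate $\Omega(1/\eps)$ has appeared. The bound is also vacuous at $\eta=0$, which is the standard notion of property testing. This leaves a basic question: {\em What is the true price of accuracy in testing surface area, and can the approximation factor be removed altogether?}

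We answer this question up to a logarithmic factor, outside a range of small $S$; see Table~\ref{tab}. Informally, our main result (Theorems~\ref{thm:main} and~\ref{thm:lower}) reads as follows. {\em Testing surface area within a factor $1+\eta$ takes $\widetilde\Theta(1/(\eta\eps))$ queries for $\eta\ge\eps$. Below $\eta=\eps$ accuracy is free, and exact testing takes $\widetilde\Theta(1/\eps^2)$ queries.}

Earlier testers measure the noise sensitivity of $A$ at one scale. Ours uses a dyadic family of scales, chosen obliviously. This plan comes from the work of Diakonikolas, Kane and Nikishkin~\cite{DKN15} on a different problem, identity testing of structured distributions.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
\bf Problem & \bf This paper & \bf Previous work\\\hline\hline
factor $1+\eta$, $\eta\ge\eps$ & $O(\log^2(1/\eta)/(\eta\eps))$ & $O(1/(\eta^3\eps))$ \cite{Nee14}\\\hline
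exact ($\eta=0$) & $O(\log^2(1/\eps)/\eps^2)$ & none for $n\ge2$\\\hline
lower bound & $\Omega(1/(\eps\max\{\eta,\eps\}))$ & $\Omega(1/\eps)$\\\hline\hline
factor $1+\eta$, any $S\ge1$ & $O(\sqrt{\log(1/\eta)}/(\eta^2\eps))$ & $O(1/(\eta^3\eps))$ \cite{Nee14}\\\hline
exact, Gaussian space, any $S\ge1$ & $\widetilde O(1/\eps^9)$ & none for $n\ge2$\\\hline
\end{tabular}
\caption{Query complexity of testing surface area. The first three rows hold in both spaces if $n,S\ge C\log(1/\eps)$, or if $S\ge C/\eps^2$. The last two hold in every dimension.}\label{tab}
\end{table}

\subsection{Related and Prior Work}

\noindent{\bf Testing Surface Area.} On the line, Kearns and Ron~\cite{KR00} used $O(1/\eps)$ queries with approximation factor $1/\eps$. Balcan, Blais, Blum and Yang~\cite{BBBY12} removed the factor at a cost of $O(1/\eps^4)$ queries, a bound still quoted in~\cite{CFHS26}. Our interest is in higher dimensions, where the known testers are those of~\cite{KNOW14,Nee14}. One motivation comes from learning, since Gaussian surface area controls the complexity of agnostically learning a class~\cite{KOS08}. Neeman's tester has also recently found use in relative-error testing of halfspaces~\cite{CDH26}.

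\smallskip
\noindent{\bf Testing at Several Scales.} To test uniformity in the $\mathcal A_k$ distance, \cite{DKN15} examines partitions of the domain into $k,2k,4k,\dots$ equal intervals, and runs a second-moment test on each with its own accuracy. The analysis rests on a {\em scale-sensitive} sum of discrepancies. It shows that a defect confined to a fine scale must be pronounced in order to matter, which offsets the cost of looking at that scale. Separately, the device of estimating a fine-scale quantity through a telescoping sum of corrections is the multilevel Monte Carlo method of Heinrich~\cite{Hei01} and Giles~\cite{Gil08}.

\smallskip
\noindent{\bf Comparison with Prior Work.} Our analysis of a single scale is largely inherited. Smoothing a set and thresholding at a random level is due to~\cite{KNOW14}. The distribution of the level is due to~\cite{Nee14}, and relies on a gradient bound of Bakry and Ledoux~\cite{BL96}. The new ingredients are a structural lemma that relates different scales, a statistic that pays for its own variance, a dimension-free rounding lemma, and the lower bound. The rounding lemma together with Neeman's tester would already give an exact tester with $O(1/\eps^4)$ queries. We need several scales to reach the optimal exponent.

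\section{Our Results and Techniques}

\subsection{Basic Definitions}

Throughout, $(\Omega,\mu)$ is either the torus $(\R/\Z)^n$ with the uniform measure, or $\R^n$ with the standard Gaussian measure. Expectations of functions on $\Omega$ are taken under $\mu$. The distance between two sets is $d(A,B)=\mu(A\triangle B)$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $I=\varphi\circ\Phi^{-1}$, and $\kappa=\sqrt{\pi/2}$. All implied constants are absolute.

\smallskip
\noindent{\bf Surface area.} For $g:\Omega\to[0,1]$, let $\TV(g)$ be the infimum of $\liminf_k\E|\nabla g_k|$ over smooth Lipschitz functions $g_k:\Omega\to[0,1]$ converging to $g$ in $L_1$. The surface area of $A$ is $\surf(A)=\TV(\one_A)$. Let $\HH$ be $(n-1)$-dimensional Hausdorff measure weighted by the density of $\mu$, and put $b(B)=\HH(\partial B)$, where $\partial B$ is the topological boundary. We use the following standard facts; see~\cite{AFP00,Fed69}.
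\begin{itemize}
\item[(F1)] $\surf(B)\le b(B)$. If $P$ is a box and $g$ is smooth, then $\TV(g\one_P)\le\E[|\nabla g|\one_P]+\int_{\partial P}g\,d\HH$.
\item[(F2)] (Coarea.) $\TV(g)=\int_0^1\surf(\{g>s\})\,ds$. For smooth $u$ and measurable $\psi\ge0$,
$\int\psi(s)\,b(\{u>s\})\,ds=\E[\psi(u)|\nabla u|]$.
\item[(F3)] Surface area is subadditive and lower semicontinuous in $d$. A sequence of sets of bounded surface area has a convergent subsequence.
\end{itemize}
In (F2) we used Sard's theorem, by which $\partial\{u>s\}=\{u=s\}$ for almost every $s$. Our upper bounds also hold if surface area is defined to be $b$, as in~\cite{Nee14}, because every set we construct in proving them is bounded in terms of $b$.

\smallskip
\noindent{\bf Testers.} Let $0<\eps\le1/2$ and $0\le\eta\le1/2$, and put $\be=\max\{\eta,\eps\}$. An {\em $(S,\eta,\eps)$-tester} queries $f=\one_A$ for an unknown measurable set $A$. With probability at least $2/3$, it must output ``YES'' if $\surf(A)\le S$, and ``NO'' if $d(A,B)\ge\eps$ for every $B$ with $\surf(B)\le(1+\eta)S$. In the second case we call $A$ {\em far}.

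\smallskip
\noindent{\bf Needles.} Let $X\sim\mu$ and $Z\sim\mathcal N(0,I_n)$ be independent. The associated {\em needle} is the curve
\[
X_t=X+tZ\quad\text{(torus)},\qquad X_t=X\cos t+Z\sin t\quad\text{(Gaussian space)}.
\]
In both cases $(X_s,\dot X_s)$ is distributed as $(X,Z)$, and $(X_s,X_{s+t})$ as $(X_0,X_t)$. Define
\[
\NS(t)=\Pr[f(X_0)\ne f(X_t)],\qquad N(t)=\kappa\,\NS(t)/t .
\]
One may think of $N(t)$ as the surface area that is visible at scale $t$.

\subsection{Our Results}

The range of $S$ covered by the main theorem depends on the cost of cutting the space into small pieces. This cost is measured by
\[
\beta=\beta(n,\eps)=\min\{rL:\ r,L\in\Z_+,\ r\le n,\ L^r\ge8/\eps\}.
\]
We always have $\beta\le9/\eps$. If $n\ge\lceil\log_2(8/\eps)\rceil$, then $\beta\le2\lceil\log_2(8/\eps)\rceil$.

\begin{theorem}[Main]\label{thm:main}
If $S\ge20\beta\eps/\be$, there is a non-adaptive $(S,\eta,\eps)$-tester that makes $O(\log^2(1/\be)/(\be\eps))$ queries.
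\end{theorem}

Adaptivity can save at most the logarithmic factor.

\begin{theorem}\label{thm:lower}
Let $\eps$ be below a sufficiently small constant, let $S\ge1$, and put $r=\min\{n-1,\lfloor S\rfloor\}$. Every $(S,\eta,\eps)$-tester, adaptive or not, makes $\Omega\big(\min\{1/\be,\sqrt{2^rS}\}/\eps\big)$ queries.
\end{theorem}

\begin{corollary}
There is a constant $C$ such that, if $\eps\le1/C$ and either $n,S\ge C\log(1/\eps)$ or $S\ge C/\be^2$, the query complexity of $(S,\eta,\eps)$-testing lies between $\Omega(1/(\be\eps))$ and $O(\log^2(1/\be)/(\be\eps))$.
\end{corollary}

For the remaining values of $S$ we do not determine the complexity, but we still improve on~\cite{Nee14}.

\begin{theorem}\label{thm:small}
Let $n\ge1$ and $S\ge1$.
(a) For $\eta>0$ there is an $(S,\eta,\eps)$-tester with $O(\sqrt{\log(1/\eta)}/(\eta^2\eps))$ queries.
(b) In Gaussian space there is an $(S,0,\eps)$-tester with $O(S^4\log^{5/2}(S/\eps)/\eps^5)$ queries.
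\end{theorem}

Theorem~\ref{thm:main} applies with $\eta=0$ as soon as $S\ge180/\eps$. Combining it with part (b), Gaussian surface area is exactly testable with $\widetilde O(1/\eps^9)$ queries for all $n$ and all $S\ge1$.

\subsection{Our Techniques}

We begin with what a single scale provides. The next lemma is proved in Appendix~\ref{app:single}. Part (a) is classical (see~\cite{Led94}), and part (c) is an averaged form of the argument in~\cite{Nee14}.

\begin{lemma}\label{lem:single}
Let $0<t<\pi/2$.
\begin{itemize}
\item[(a)] $N(t)\le\surf(A)$.
\item[(b)] $N(t)-N(2t)=(\kappa/t)\cdot\Pr[f(X_0)=f(X_{2t})\ne f(X_t)]\ge0$.
\item[(c)] There is a random open set $\mathbf B_t$ with $\E\,b(\mathbf B_t)\le N(t)$ and $\E\,d(A,\mathbf B_t)\le\kappa tN(t)$.
\end{itemize}
\end{lemma}

Suppose for the moment that a random set were as good as a fixed one. It would then suffice to estimate $N(t_0)$ within a factor $1+\eta$, for $t_0\approx\eps/S$. But a needle this short detects the boundary with probability only about $\eps$, so the estimate costs $1/(\eta^2\eps)$ queries. Needles of length $t_0/\eta$ would fit our budget, but they can miss fine features of $A$.

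We therefore use all the scales $t_j=2^jt_0$ in between. Write $N_j=N(t_j)$ and $D_j=N_j-N_{j+1}$, so that $N_0=N_J+\sum_{j<J}D_j$. By part (b), three queries give an unbiased estimate of $D_j$. Its variance is proportional to $2^{-j}D_j$. The telescoping sum is thus cheap to estimate when the $D_j$ are small. Nothing forces them to be small, however, even when $\surf(A)\le S$.

The key observation is that a large $D_j$ is also an opportunity. Smoothing $A$ beyond scale $t_j$ removes $D_j$ units of area. It changes about $2^j\eps$ of the volume, which is too much, but we can afford to do it with probability about $2^{-j}$. The area saved is then about $2^{-j}D_j$, {\em the same quantity that governs the variance}. So if $A$ is far, $N_0$ must exceed $S$ by a scale-sensitive sum of the $D_j$. Our statistic subtracts half of this sum. In both the YES and the NO case, its mean then clears the threshold by a margin that grows with its variance.

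It remains to turn a random set into a fixed one. Markov's inequality would lose a factor $\eta$. Instead we reduce to a mixture of two sets and splice them along a randomly shifted grid. The seams lie only where the two sets disagree, so they add little area. Splicing in the empty set lowers the area by a further factor $1-\Omega(\eps)$, and this is how we remove the approximation factor. The last step plays the role that discarding a few intervals plays in~\cite{BBBY12}.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Theorem~\ref{thm:small} is proved in Appendix~\ref{app:small}.

\section{Testing Surface Area at Many Scales}\label{sec:main}

\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm} Test-Surface-Area$(f,S,\eta,\eps)$\\
Input: query access to $f=\one_A$, and parameters with $S\ge20\beta\eps/\be$.\\
Output: ``YES'' if $\surf(A)\le S$; ``NO'' if $A$ is far.
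\begin{enumerate}
\item Set $J=\lceil\log_2(1/\be)\rceil$, $\xi=\be/16$, $t_j=2^j\eps/(16S)$, $w_j=2^{-j}/(2J)$, and $m=\lceil CJ/(\be\eps)\rceil$ for a large constant $C$.
\item Draw $m$ needles. Let $\widehat N_J$ be $\kappa/t_J$ times the fraction with $f(X_0)\ne f(X_{t_J})$.
\item For $j=0,\dots,J-1$, draw $m$ fresh needles. Let $\widehat D_j$ be $\kappa/t_j$ times the fraction with $f(X_0)=f(X_{2t_j})\ne f(X_{t_j})$.
\item Let $T=\widehat N_J+\sum_{j<J}(1-w_j)\widehat D_j$. Output ``YES'' if $T\le(1+\xi/2)S$, and ``NO'' otherwise.
\end{enumerate}}}

\medskip
We keep the notation $N_j=N(t_j)$ and $D_j=N_j-N_{j+1}$. Since $t_J\le\eps/(8\be S)\le1/160$, Lemma~\ref{lem:single} applies at every scale. Define the {\em scale-sensitive excess} of $A$ by
\[
W=\sum_{j=0}^{J-1}w_jD_j\ \ge0 .
\]

\begin{proposition}\label{prop:main}
Test-Surface-Area is a non-adaptive $(S,\eta,\eps)$-tester with $O(J^2/(\be\eps))$ queries.
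\end{proposition}

\begin{proof}
The algorithm makes $(3J+2)m$ queries, all chosen in advance. By Lemma~\ref{lem:single}(b) the estimates are unbiased, so
\[
\E T=N_J+\sum_{j<J}(1-w_j)D_j=N_0-W .
\]
If $\surf(A)\le S$, Lemma~\ref{lem:single}(a) gives $\E T\le S-W$. For the other case we need the following structural lemma.

\begin{lemma}\label{lem:struct}
If $A$ is far, then $N_0-2W>(1+\xi)S$.
\end{lemma}

Granting the lemma, $\E T>(1+\xi)S+W$ when $A$ is far. In both cases $\E T$ lies on the correct side of the threshold, at a distance
\begin{equation}\label{eq:margin}
\Lambda:=|\E T-(1+\xi/2)S|\ \ge\ \xi S/2+W .
\end{equation}

We next bound the variance in terms of $\Lambda$. The estimate $\widehat D_j$ is $\kappa/t_j$ times an average of $m$ independent indicators of mean $t_jD_j/\kappa$. Hence
\[
\Var\,\widehat D_j\le\frac{\kappa D_j}{t_jm}=\frac{\kappa}{t_0m}\cdot2Jw_jD_j,
\qquad\text{and likewise}\qquad
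\Var\,\widehat N_J\le\frac{\kappa N_J}{t_Jm}\le\frac{\kappa}{t_0m}\cdot\be N_J .
\]
Now $N_J\le\E T\le2S+\Lambda$, so (\ref{eq:margin}) gives $\be N_J\le32\xi S+\Lambda\le65\Lambda$. The estimates are independent and $W\le\Lambda$. Therefore
\[
\Var\,T\le\frac{\kappa\,(2J+65)\,\Lambda}{t_0m}.
\]
By (\ref{eq:margin}) again, $t_0\Lambda\ge\be\eps/512$. Chebyshev's inequality bounds the probability of error by
\[
\frac{\Var\,T}{\Lambda^2}\le\frac{512\,\kappa\,(2J+65)}{\be\eps m},
\]
which is at most $1/3$ when $C$ is large.
\end{proof}

Proposition~\ref{prop:main} implies Theorem~\ref{thm:main}. We prove Lemma~\ref{lem:struct} in the contrapositive, so we assume $N_0-2W\le(1+\xi)S$ and look for a nearby set of small area. Section~\ref{ssec:random} finds one that works on average. Section~\ref{ssec:general} removes the randomness.

\subsection{Proof of the Structural Lemma: A Random Set}\label{ssec:random}

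Choose a random scale $\mathbf j\in\{0,\dots,J\}$ with
\[
\Pr[\mathbf j>j]=2w_j=2^{-j}/J\qquad(0\le j<J).
\]
This is possible because these numbers decrease in $j$ and are at most $1$. Given $\mathbf j$, let $\mathbf B$ be the random set of Lemma~\ref{lem:single}(c) at scale $t_{\mathbf j}$. Summation by parts gives
\[
\E N_{\mathbf j}=N_0-\sum_{j<J}D_j\Pr[\mathbf j>j]=N_0-2W,\qquad
\E t_{\mathbf j}=t_0+\sum_{j<J}t_j\Pr[\mathbf j>j]=2t_0 .
\]
Since $t_j$ increases with $j$ while $N_j$ does not, $\E[t_{\mathbf j}N_{\mathbf j}]\le\E t_{\mathbf j}\cdot\E N_{\mathbf j}$. Using $\xi\le1/32$, we conclude that
\begin{equation}\label{eq:random}
\E\,b(\mathbf B)\le(1+\xi)S,\qquad
\E\,d(A,\mathbf B)\le2\kappa t_0(1+\xi)S\le\eps/6 .
\end{equation}

\subsection{Proof of the Structural Lemma: A Fixed Set}\label{ssec:general}

We show that both averages can be realized by one set, at an additive cost in area that is proportional to the distance.

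\begin{lemma}[Rounding]\label{lem:round}
Let $\mathbf B$ be a random Borel set with $\E\,b(\mathbf B)\le U$ and $\E\,d(A,\mathbf B)\le\delta$. Then some set $B$ satisfies $b(B)\le U+4\beta\delta$ and $d(A,B)\le2\delta+\eps/8$.
\end{lemma}

\begin{proof}
{\em Reduction to two sets.} The mean of the random vector $(b(\mathbf B),d(A,\mathbf B))$ lies in the convex hull of its finite values. By Carath\'eodory's theorem, it lies in a triangle spanned by three of them. Decrease the first coordinate until the point reaches a side of the triangle. This yields sets $B_1,B_2$ and $\rho\in[0,1]$ such that, with $b_i=b(B_i)$ and $d_i=d(A,B_i)$,
\[
(1-\rho)b_1+\rho b_2\le U,\qquad(1-\rho)d_1+\rho d_2\le\delta .
\]
Label the sets so that $d_1\le d_2$. Then $d_1\le\delta$ and $\rho d_2\le\delta$. The set $F=B_1\triangle B_2$ has $\mu(F)\le2d_2$, so $\rho\mu(F)\le2\delta$.

{\em The grid.} Let $r,L$ attain the minimum that defines $\beta$. Put $y_i=x_i$ on the torus and $y_i=\Phi(x_i)$ in Gaussian space, so that $y$ is uniform on $[0,1)^n$. Draw $\omega_1,\dots,\omega_r$ uniformly from $[0,1/L)$. Partition $\Omega$ into {\em cells} according to the values $\lfloor L(y_i-\omega_i)\rfloor\bmod L$ for $i\le r$. Each cell has measure $L^{-r}\le\eps/8$. Let $\Gamma$ be the union of the $rL$ walls $\{y_i=\omega_i+k/L\}$.

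By Fubini's theorem, and because $\varphi\le1$, we have $\E\,\HH(\Gamma\cap F)\le\beta\mu(F)$. A fixed point lies in $\Gamma$ with probability zero, and $b_1,b_2$ are finite. Hence $\HH(\Gamma\cap\partial B_i)=0$ almost surely. Fix a shift for which
\[
\HH(\Gamma\cap F)\le\beta\mu(F),\qquad\HH(\Gamma\cap\partial B_1)=\HH(\Gamma\cap\partial B_2)=0 .
\]

{\em Choosing cells.} Assign to each cell $Q$ a gain and a cost:
\[
g_Q=\HH(\partial B_1\cap Q)-\HH(\partial B_2\cap Q)-\HH(\partial Q\cap F),\qquad
c_Q=\mu\big(Q\cap(A\triangle B_2)\big).
\]
Almost every point of $\Gamma$ borders at most two cells, so $\sum_Qg_Q\ge b_1-b_2-2\beta\mu(F)$. Also $\sum_Qc_Q=d_2$, and each $c_Q\le\eps/8$.

Maximize $\sum_Qz_Qg_Q$ over $z_Q\in[0,1]$ subject to $\sum_Qz_Qc_Q\le\rho d_2$. The constant vector $z\equiv\rho$ is feasible. An optimal vertex has at most one fractional coordinate. Round it up if its gain is nonnegative, and down otherwise. We obtain a union of cells $R$ with
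\[
\sum_{Q\subseteq R}g_Q\ge\rho(b_1-b_2)-4\beta\delta,\qquad\sum_{Q\subseteq R}c_Q\le\delta+\eps/8 .
\]

{\em Splicing.} Let $B=(B_1\setminus R)\cup(B_2\cap R)$. Then $d(A,B)\le d_1+\sum_{Q\subseteq R}c_Q\le2\delta+\eps/8$.

Away from $\Gamma$, the set $B$ coincides locally with $B_2$ inside $R$ and with $B_1$ outside. Near a point of $\Gamma\setminus(\partial B_1\cup\partial B_2)$, both $\one_{B_1}$ and $\one_{B_2}$ are constant. Such a point can lie in $\partial B$ only if it lies in $\partial R\cap F$. Thus, up to an $\HH$-null set,
\[
\partial B\subseteq(\partial B_1\setminus R)\cup(\partial B_2\cap R)\cup\bigcup_{Q\subseteq R}(\partial Q\cap F).
\]
It follows that $b(B)\le b_1-\sum_{Q\subseteq R}g_Q\le U+4\beta\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Assume $N_0-2W\le(1+\xi)S$, and let $\mathbf B$ satisfy (\ref{eq:random}).

Suppose first that $\eta\ge\eps$. Then $\xi=\eta/16$ and $\beta\eps\le\eta S/20$. Lemma~\ref{lem:round} with $\delta=\eps/6$ gives a set $B$ with
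\[
b(B)\le(1+\xi)S+\tfrac23\beta\eps\le(1+\eta)S,\qquad d(A,B)\le\eps/3+\eps/8<\eps .
\]

Now suppose that $\eta<\eps$. Then $\xi=\eps/16$ and $\beta\le S/20$. Replace $\mathbf B$ by the empty set independently with probability $2\xi$. The expected value of $b$ drops to at most $(1-2\xi)(1+\xi)S\le(1-\xi)S$. The expected distance is at most $\eps/6+\eps/8=7\eps/24$. Lemma~\ref{lem:round} gives a set $B$ with
\[
b(B)\le(1-\eps/16)S+\tfrac76\beta\eps\le S,\qquad d(A,B)\le17\eps/24<\eps .
\]
In either case, (F1) shows that $A$ is not far.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} with a random union of many small pieces. The YES and NO distributions differ only in the probability of including a piece. The pieces must be rigid: a small change of volume should not save much area. Boxes will not do, because their corners can be rounded off cheaply. We use minimizers of area minus a multiple of volume, as in the theory of calibrable sets~\cite{ACC05}.

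\subsection{Rigid Pieces}

Let $M\ge20(r+1)/3$ be an integer and put $h=1/(3M)$, so that $h(r+1)\le1/20$. Cut the range $0<x_1<1$ into $M$ intervals of length $3h$. Cut each of the coordinates $x_2,\dots,x_{r+1}$ in two: into half-lines at $0$ in Gaussian space, and into arcs of length $1/2$ on the torus. This gives $2^rM$ disjoint open boxes, which we call {\em tiles}. The {\em core} $P_i$ of a tile $T_i$ is the box obtained by moving each face inward by $h$. Since $\varphi(1)>0.24$, in both spaces
\[
\mu(P_i)\ge h2^{-r}/5,\qquad\surf(P_i)\le(2+4rh)2^{-r}\le3\cdot2^{-r}.
\]
Put $\lambda=30/h=90M$. Let $G_i$ minimize $\surf(G)-\lambda\mu(G)$ over $G\subseteq P_i$. A minimizer exists by (F3). Write $\sigma_i=\surf(G_i)$.

\begin{lemma}\label{lem:rigid}
(a) $2^{-r}/12\le\sigma_i\le3\cdot2^{-r}$.
(b) Let $K$ be a set of tiles and $A=\bigcup_{i\in K}G_i$. Then every set $B$ satisfies
\[
\sum_{i\in K}\sigma_i\le\surf(B)+\lambda\,d(A,B).
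\]
\end{lemma}

\begin{proof}
(a) Comparing $G_i$ with $P_i$ gives $\sigma_i\le\surf(P_i)$, and also
\[
\mu(G_i)\ge\mu(P_i)-\surf(P_i)/\lambda\ge h2^{-r}/10 .
\]
Let $\chi(x_1)$ be the tent function that rises from $0$ to $1$ across the core, with slope $1/h$, and then falls back to $0$ at the same rate. Put $\chi^*=\chi'$ on the torus and $\chi^*=\chi'-x_1\chi$ in Gaussian space. For smooth Lipschitz $g$, integration by parts gives $\E[g\chi^*]=-\E[\chi\,\partial_1g]\le\E|\nabla g|$. Letting $g\to\one_{G_i}$, we get $\sigma_i\ge(1/h-1)\mu(G_i)\ge2^{-r}/12$.

(b) Let $g:\Omega\to[0,1]$ be smooth and Lipschitz. Sweep each face of $P_i$ outward through a distance $h$. The resulting collars have disjoint interiors, which lie in $T_i\setminus P_i$. Consider a segment crossing a collar, parametrized by $s\in[0,h]$ so that $s=h$ is on the face. The density $q$ of $\mu$ satisfies $|q'|\le q$ along this segment. Hence
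\[
g(h)q(h)=\int_0^h\Big(\frac sh\,gq\Big)'ds\le\int_0^h\Big(|g'|+\frac2h\,g\Big)q\,ds .
\]
Integrating over the faces and using (F1),
\[
\TV(g\one_{P_i})\le\E[|\nabla g|\one_{T_i}]+\lambda\,\E[g\one_{T_i\setminus P_i}].
\]
On the other hand, every level set of $g\one_{P_i}$ competes with $G_i$. By (F2),
\[
\TV(g\one_{P_i})-\lambda\,\E[g\one_{P_i}]\ge\sigma_i-\lambda\mu(G_i).
\]
Since $\mu(G_i)-\E[g\one_{P_i}]\le\E[(1-g)\one_{G_i}]$, the last two displays give
\[
\sigma_i\le\E[|\nabla g|\one_{T_i}]+\lambda\,\E\big[|g-\one_{G_i}|\one_{T_i}\big].
\]
Summing over $i\in K$ yields $\sum_{i\in K}\sigma_i\le\E|\nabla g|+\lambda\,\E|g-\one_A|$. Finally let $g\to\one_B$ with $\E|\nabla g|\to\surf(B)$.
\end{proof}

\subsection{The Hard Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a large constant $C_0$, set
\[
\theta=C_0\max\{\be,(2^rS)^{-1/2}\},\qquad M=\lfloor\theta S/(90\eps)\rfloor .
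\]
Since $\theta\ge C_0\eps$ and $r+1\le2S$, this choice of $M$ is admissible. It gives $\lambda\le\theta S/\eps$. By Lemma~\ref{lem:rigid}(a), the sum $\Sigma=\sum_i\sigma_i$ over all tiles is $\Theta(\theta S/\eps)$. Define
\[
p_0=\max\{1-\theta,0\}\,S/\Sigma,\qquad p_1=(1+3\theta)S/\Sigma .
\]
Then $p_1=O((1+\theta)\eps/\theta)=O(1/C_0+\eps)$, so we may assume $p_1\le1/2$. Put each tile in $K$ independently, with probability $p_0$ in the YES distribution and $p_1$ in the NO distribution. Let $A=\bigcup_{i\in K}G_i$ and $V=\sum_{i\in K}\sigma_i$.

In both cases $\Var\,V\le3\cdot2^{-r}(1+3\theta)S$. Hence
\[
\Pr\big[|V-\E V|>\theta S\big]\le\frac{3(1+3\theta)}{2^rS\theta^2}\le\frac3{C_0^2}+\frac9{C_0}\le\frac1{100}.
\]
Outside this event, a YES set has $\surf(A)\le V\le S$. (If $\theta\ge1$, it is empty.) Outside this event, a NO set has $V\ge(1+2\theta)S$. By Lemma~\ref{lem:rigid}(b), any $B$ with $\surf(B)\le(1+\eta)S$ then has $d(A,B)\ge\theta S/\lambda\ge\eps$, so $A$ is far. A tester must therefore distinguish the two distributions with advantage at least $0.3$.

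The answer to a query is determined by whether one tile belongs to $K$. Reveal this bit to the tester. Whatever happened before, a tile not yet visited contributes a Kullback--Leibler divergence of at most
\[
\frac{(p_1-p_0)^2}{p_1(1-p_1)}\le2p_1\Big(\frac{4\theta}{1+3\theta}\Big)^2=O(\theta\eps),
\]
and a repeated tile contributes nothing. By the chain rule and Pinsker's inequality, the tester needs $\Omega(1/(\theta\eps))$ queries.
\end{proof}

\section{Conclusions and Future Work}

Combining noise sensitivities across scales determines the query complexity of testing surface area up to a factor $\log^2(1/\be)$, outside a range of small $S$, and it removes the approximation factor. Two questions remain. The first is whether the logarithms are needed. They arise because all $J$ scales can contribute equally to the variance, so removing them with our statistic would call for a structural lemma with faster decay at fine scales. The second concerns small $S$, where Theorems~\ref{thm:lower} and~\ref{thm:small} leave a polynomial gap. There the seams of Lemma~\ref{lem:round} can cost more area than splicing saves.

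\begin{thebibliography}{KNOW14}

\bibitem[ACC05]{ACC05} F.~Alter, V.~Caselles, and A.~Chambolle. A characterization of convex calibrable sets in $\R^N$. {\em Math. Ann.}, 332, 2005.

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco, and D.~Pallara. {\em Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem[BBBY12]{BBBY12} M.-F.~Balcan, E.~Blais, A.~Blum, and L.~Yang. Active property testing. In {\em FOCS}, 2012.

\bibitem[BL96]{BL96} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. {\em Invent. Math.}, 123, 1996.

\bibitem[CDH+26]{CDH26} X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~A.~Servedio, and T.~Yang. Sublinear-query relative-error testing of halfspaces. arXiv:2604.01557, 2026.

\bibitem[CFHS26]{CFHS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, and R.~A.~Servedio. Testable testing: Distribution-robust property testing. arXiv:2611.27033, 2026.

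\bibitem[DKN15]{DKN15} I.~Diakonikolas, D.~M.~Kane, and V.~Nikishkin. Testing identity of structured distributions. In {\em SODA}, 2015. arXiv:1410.2266.

\bibitem[Fed69]{Fed69} H.~Federer. {\em Geometric Measure Theory}. Springer, 1969.

\bibitem[Gil08]{Gil08} M.~B.~Giles. Multilevel Monte Carlo path simulation. {\em Operations Research}, 56, 2008.

\bibitem[Hei01]{Hei01} S.~Heinrich. Multilevel Monte Carlo methods. In {\em Large-Scale Scientific Computing}, 2001.

\bibitem[KNOW14]{KNOW14} P.~Kothari, A.~Nayyeri, R.~O'Donnell, and C.~Wu. Testing surface area. In {\em SODA}, 2014.

\bibitem[KOS08]{KOS08} A.~R.~Klivans, R.~O'Donnell, and R.~A.~Servedio. Learning geometric concepts via Gaussian surface area. In {\em FOCS}, 2008.

\bibitem[KR00]{KR00} M.~Kearns and D.~Ron. Testing problems with sublearning sample complexity. {\em J. Comput. Syst. Sci.}, 61, 2000.

\bibitem[Led94]{Led94} M.~Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. {\em Bull. Sci. Math.}, 118, 1994.

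\bibitem[Nee14]{Nee14} J.~Neeman. Testing surface area with arbitrary accuracy. In {\em STOC}, 2014. arXiv:1309.1387.

\end{thebibliography}

\appendix
\section*{Appendix: Deferred Proofs}

\section{A Basic Tool: Smoothing at One Scale}\label{app:single}

Fix $0<t<\pi/2$ and let $u(x)=\E[f(X_t)\mid X=x]$. This function is smooth. Since $f$ is Boolean,
\begin{equation}\label{eq:min}
\E\min\{u,1-u\}\le\E|u-f|=\NS(t).
\end{equation}
Put $c_t=1/t$ on the torus and $c_t=\cot t\le1/t$ in Gaussian space. Differentiating the Gaussian kernel gives $\nabla u(x)=c_t\,\E[Zf(X_t)\mid X=x]$. Among $[0,1]$-valued functions of $Z$ with mean $s$, the correlation with a given unit direction is largest for the indicator of a halfspace, where it equals $I(s)$. This gives the bound of~\cite{BL96}:
\begin{equation}\label{eq:grad}
|\nabla u|\le c_t\,I(u).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
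(a) The velocity $\dot X_s$ is standard normal and independent of $X_s\sim\mu$. So for smooth Lipschitz $g$,
\[
\E|g(X_t)-g(X_0)|\le\int_0^t\E|\langle\nabla g(X_s),\dot X_s\rangle|\,ds=\frac t\kappa\,\E|\nabla g| .
\]
Let $g\to f$ with $\E|\nabla g|\to\surf(A)$.

(b) For bits $x,y,z$, the quantity $|x-y|+|y-z|-|x-z|$ equals $2$ if $x=z\ne y$, and $0$ otherwise. Apply this to $f(X_0),f(X_t),f(X_{2t})$ and take expectations. We get
\[
2\,\NS(t)-\NS(2t)=2\Pr[f(X_0)=f(X_{2t})\ne f(X_t)],
\]
and multiplying by $\kappa/(2t)$ gives the claim.

(c) Following~\cite{Nee14}, let $\psi(s)=\kappa\min\{s,1-s\}/I(s)$ on $(0,1)$. The substitution $s=\Phi(z)$ gives $\int\psi=\kappa\int\Phi(-|z|)\,dz=1$. Also $\psi\le\kappa^2$, because $\Phi(-|z|)\le e^{-z^2/2}/2=\kappa\varphi(z)$. Draw $\mathbf s$ with density $\psi$ and put $\mathbf B_t=\{u>\mathbf s\}$. By (F2), (\ref{eq:grad}) and (\ref{eq:min}),
\[
\E\,b(\mathbf B_t)=\E[\psi(u)|\nabla u|]\le\kappa c_t\,\E\min\{u,1-u\}\le N(t).
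\]
A point $x$ lies in $A\triangle\mathbf B_t$ only if $\mathbf s$ falls between $u(x)$ and $f(x)$. This has probability at most $\kappa^2|u(x)-f(x)|$. Hence $\E\,d(A,\mathbf B_t)\le\kappa^2\NS(t)=\kappa tN(t)$.
\end{proof}

\section{Small Surface Area}\label{app:small}

When $S$ is too small for splicing, we select a single level set of $u$. The corresponding statement in~\cite{Nee14} loses a factor $1/\xi$ in the distance. We reduce the loss to $\sqrt{\log(1/\xi)}$.

\begin{lemma}\label{lem:level}
For $0<t<\pi/2$ and $0<\xi\le1/2$, there is a set $B$ with
\[
b(B)\le(1+\xi)\,\kappa c_t\,\NS(t),\qquad d(A,B)=O\big(\sqrt{\log(1/\xi)}\big)\cdot\NS(t).
\]
\end{lemma}

\begin{proof}
Write $\nu=\NS(t)$. If $A$ or its complement is null, take $B=\emptyset$ or $B=\Omega$. Otherwise $0<u<1$ everywhere and $\nu>0$. Let $B_s=\{u>s\}$ and $H(s)=d(B_s,B_{1/2})$. By (\ref{eq:min}),
\[
\int_0^1H(s)\,ds=\E\min\{u,1-u\}\le\nu,\qquad d(A,B_{1/2})\le2\nu .
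\]
Put $z=\sqrt{2\ln(3/\xi)}$ and $a=(1+\xi)\kappa\nu$. It suffices to find $s$ with $H(s)\le az$ and $b(B_s)\le c_ta$. Suppose there is none. We claim that
\[
H(s)\ge a\,|\Phi^{-1}(s)|\qquad\text{whenever }|\Phi^{-1}(s)|\le z .
\]
This is clear if $H(s)>az$. Otherwise, every $s'$ in the interval $\Delta$ between $s$ and $1/2$ has $H(s')\le az$, and hence $b(B_{s'})>c_ta$. By (\ref{eq:grad}) and (F2),
\[
H(s)\ge\E\Big[\one_{u\in\Delta}\frac{|\nabla u|}{c_tI(u)}\Big]=\int_\Delta\frac{b(B_{s'})}{c_tI(s')}\,ds'\ge a\,|\Phi^{-1}(s)| .
\]
Integrating the claim over $s$ gives
\[
\nu\ge2a\,(\varphi(0)-\varphi(z))=(1+\xi)(1-\xi/3)\,\nu>\nu ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The empirical estimate of $N(t)$ from $m$ needles has variance at most $\kappa N(t)/(tm)$. So $m=O(1/(\xi^2tS))$ needles distinguish $N(t)\le S$ from $N(t)\ge(1+\xi)S$. The first case holds when $\surf(A)\le S$. If the second case fails, Lemma~\ref{lem:level} gives a set $B$ with
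\[
b(B)\le(1+\xi)^2\,tc_t\,S,\qquad d(A,B)=O\big(tS\sqrt{\log(1/\xi)}\big).
\]
We choose $t$ and $\xi$ so that the existence of $B$ shows that $A$ is not far. Let $c>0$ be a small constant.

For (a), take $\xi=\eta/3$ and $t=c\eps/(S\sqrt{\log(1/\eta)})$. Then $b(B)\le(1+\eta)S$ and $d(A,B)<\eps$. The number of needles is $O(\sqrt{\log(1/\eta)}/(\eta^2\eps))$.

For (b), take $t=c\eps/(S\sqrt{\log(S/\eps)})$ and $\xi=t^2/6$. In Gaussian space $tc_t=t\cot t\le1-t^2/3=1-2\xi$. Hence $b(B)\le(1+\xi)^2(1-2\xi)S\le S$, and again $d(A,B)<\eps$. The number of needles is $O(1/(t^5S))$, which is the stated bound.
\end{proof}

\end{document}
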